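\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Divisibility and $E$-unitary inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
We prove that the inverse monoid defined by a presentation of a
cancellative monoid $S$ is $E$-unitary if and only if left and right
divisibility in $S$ have the interpolation property and contain no crowns.
This strictly extends the theorem of Inam, Meakin and Ruyle on Adian
presentations, and leads to converses of that theorem.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it positive presentation} we mean a pair $(X,R)$, where $X$ is a set
and $R$ is a set of pairs $(u,v)$ of words in $X^*$. It is a
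{\it semigroup presentation} if none of these words is empty. We write
\[
S=Mon\langle X\vert R\rangle,\qquad M=Inv\langle X\vert R\rangle,\qquad
G=Gp\langle X\vert R\rangle
\]
for the monoid, the inverse monoid and the group that it defines. Both $M$
and $G$ depend only on $S$. We call the presentation {\it bounded} if for
each $s\in S$ there is a bound on the lengths of the words representing $s$.
This is so, for instance, when the relations preserve length. We call it
{\it irredundant} if no relation is a consequence, for monoids, of the others.

The {\it left graph} of a semigroup presentation has vertex set $X$, and each
$(u,v)\in R$ contributes one edge, joining the first letters of $u$ and $v$.
Using last letters gives the {\it right graph}. The presentation is
{\it Adian} if both graphs are forests; loops and multiple edges count as
cycles. In this case $S$ embeds in $G$, by work of Adian \cite{AD} and
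Remmers \cite{RM}.

Our reference for inverse semigroups is \cite{LA}. The natural partial order
is written $\leq$. The group $G$ is the maximum group image of $M$, and $M$
is {\it $E$-unitary} if every word over $X\cup X^{-1}$ that equals $1$ in $G$
is an idempotent of $M$. For a semigroup presentation, $M$ is the inverse
semigroup with that presentation with an identity adjoined, and one is
$E$-unitary exactly when the other is.

An {\it $S$-set} will mean a set $\Omega$ together with a monoid homomorphism
from $S$ to the monoid of partial injections of $\Omega$, written on the
right. Thus $\omega(st)$ is defined exactly when $(\omega s)t$ is, and then
the two are equal. A {\it $G$-set} is a set on which $G$ acts by
permutations. Words over $X\cup X^{-1}$ act on every $S$-set, with $x^{-1}$
acting as the inverse of $x$. The universal property of $M$ and the
Wagner--Preston theorem give the following facts, which we use freely.

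\begin{Prop}\label{WP}
Let $w$ and $w'$ be words over $X\cup X^{-1}$.
\begin{enumerate}
\item[(i)] $w\leq w'$ in $M$ if and only if, in every $S$-set,
$\alpha w=\beta$ implies $\alpha w'=\beta$.
\item[(ii)] $w$ is an idempotent of $M$ if and only if, in every $S$-set,
$\alpha w=\beta$ implies $\alpha=\beta$.
\end{enumerate}
\end{Prop}

Inam, Meakin and Ruyle \cite{IMR} used van Kampen diagrams to show that $M$
is $E$-unitary whenever $(X,R)$ is Adian. Later work on these semigroups,
such as \cite{I1,I2}, concerns the word problem and quotes that theorem in
its original form. Earlier, McAlister and McFadden \cite{MM} had described
$Inv\langle a,b\vert ab=ba\rangle$, and McAlister \cite{MC} had studied a
class of inverse semigroups that includes those generated by a semigroup
whose principal left ideals and principal right ideals form chains. The
theorem of Ivanov, Margolis and Meakin \cite{IMM}, that
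$Inv\langle X\vert w=1\rangle$ is $E$-unitary for cyclically reduced $w$,
goes in a different direction and is not covered by our results.

We replace Adian's hypothesis by a condition on divisibility in $S$, which we
call {\it chordality}. It always implies that $M$ is $E$-unitary and that $S$
embeds in $G$. It is also necessary for $M$ to be $E$-unitary whenever $S$ is
cancellative on one side or the presentation is bounded (Theorem \ref{main}).
It holds for Adian presentations, and more generally for Adian presentations
with coefficients in any group or any chordal monoid
(Theorem \ref{relative}). It also holds for certain finite semigroup
presentations whose left and right graphs are complete and whose groups have
no Adian presentation (Proposition \ref{example}). On the other hand, in
several classes of presentations, including the bounded irredundant ones, we
show that only the Adian presentations give $E$-unitary semigroups
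(Theorem \ref{converse}).

\section{Main Theorem}

We begin with some terminology for a preordered set $(Q,\preceq)$. The
{\it interval} $[a,b]$ is the set of all $c$ with $a\preceq c\preceq b$. A
subset is {\it convex} if it contains $[a,b]$ whenever it contains $a$ and
$b$. The {\it components} of $Q$ are the classes of the equivalence relation
generated by $\preceq$. A {\it crown} is a family of elements $a_i,b_i$,
indexed by $\mathbb Z/n\mathbb Z$ with $n\geq3$, such that $a_i\preceq b_j$
if and only if $j\in\{i,i+1\}$.

\begin{definition}
A preordered set is {\it chordal} if it contains no crown and has the
{\it interpolation property}: whenever $a_1,a_2\preceq b_1,b_2$, there is an
element $c$ with $a_1,a_2\preceq c\preceq b_1,b_2$. A monoid $S$ is
{\it chordal} if it is cancellative, and is chordal both under left
divisibility ($a\preceq b$ if $b\in aS$) and under right divisibility
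($a\preceq b$ if $b\in Sa$).
\end{definition}

For example, a cancellative monoid is chordal if any two left divisors of an
element are comparable, and likewise on the right. This covers groups, free
monoids and positive cones of left ordered groups. Monoids of this special
kind were embedded in groups by Doss \cite{DO}.

An $S$-set $\Omega$ is a {\it restriction} of an $S$-set or $G$-set $\Omega'$
if $\Omega\subseteq\Omega'$ and, for all $\alpha,\beta\in\Omega$ and
$s\in S$, the equation $\alpha s=\beta$ holds in $\Omega$ exactly when it
holds in $\Omega'$. We can now state our main result.

\begin{theorem}\label{main}
Let $(X,R)$ be a positive presentation. Suppose that $S$ is left
cancellative, or that $S$ is right cancellative, or that $(X,R)$ is bounded.
Then the following are equivalent.
\begin{enumerate}
\item[(i)] $M=Inv\langle X\vert R\rangle$ is $E$-unitary.
\item[(ii)] $S$ is chordal.
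\item[(iii)] Every $S$-set is a restriction of a $G$-set.
\end{enumerate}
When these conditions hold, the natural map from $S$ to $G$ is injective.
\end{theorem}

The proof needs one construction and five lemmas. We shall often appeal to
left-right duality. Inverting all the partial injections turns an $S$-set
into an $S^{op}$-set, and $x\mapsto x^{-1}$ identifies $M$ with the inverse
monoid of the reversed presentation.

The construction is the tensor product that is used to globalize partial
actions of monoids; see \cite{HO,MS}.

\begin{definition}
For an $S$-set $\Omega$, preorder $\Omega\times S$ by declaring
$(\omega s,t)\preceq(\omega,st)$ whenever $\omega s$ is defined. Let
$\Omega\otimes S$ be the set of components, and write $\omega\otimes t$ for
the component of $(\omega,t)$. The rule $(\omega\otimes t)s=\omega\otimes ts$
makes $S$ act on $\Omega\otimes S$ by everywhere defined maps. We call $S$
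{\it right extensible} if these maps are injective for every $S$-set
$\Omega$, and {\it left extensible} if $S^{op}$ is right extensible.
\end{definition}

On each component, the partial map $(\omega,t)\mapsto\omega t$ is either
nowhere defined, or everywhere defined and constant. Hence
\begin{equation}\label{full}
\alpha\otimes s=\beta\otimes1\quad\text{if and only if}\quad\alpha s=\beta.
\end{equation}

\begin{lemma}\label{extend}
If $S$ is left and right extensible, then every $S$-set is a restriction of a
$G$-set.
\end{lemma}

\begin{proof}
Let $\Omega$ be an $S$-set. Then $\Omega\otimes S$ is an $S$-set on which
every element of $S$ is everywhere defined. By \eqref{full}, the map
$\omega\mapsto\omega\otimes1$ identifies $\Omega$ with a restriction of it.
Dually, every $S$-set is a restriction of one on which every element of $S$
is surjective. Alternating these two steps gives $S$-sets
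$\Omega=\Omega_0\subseteq\Omega_1\subseteq\cdots$, each a restriction of the
next. On their union $S$ acts by permutations. The union is therefore a
$G$-set, and $\Omega$ is a restriction of it.
\end{proof}

\begin{definition}
An order-preserving map $\pi:Q\to\Lambda$ of preordered sets is an
{\it immersion} if it satisfies the following two conditions.
\begin{enumerate}
\item[(A)] If $q\preceq q'$, then $\pi$ maps $[q,q']$ onto
$[\pi(q),\pi(q')]$.
\item[(B)] If $\pi(r)=\pi(r')$, and $r,r'$ have a common upper bound or a
common lower bound, then $r=r'$.
\end{enumerate}
\end{definition}

The next lemma is the heart of the argument. The shortening of zigzags in its
proof is similar in spirit to the multifraction reduction of Dehornoy
\cite{DE} and of Dehornoy and Wehrung \cite{DW}.

\begin{lemma}\label{key}
Let $\pi:Q\to\Lambda$ be an immersion, where $\Lambda$ is chordal. Let
$s\in\Lambda$ and put $Q_s=\{q\in Q: s\preceq\pi(q)\}$. If two elements of
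$Q_s$ lie in the same component of $Q$, then they lie in the same component
of $Q_s$. The same holds for the set $\{q\in Q:\pi(q)\preceq s\}$.
\end{lemma}

\begin{proof}
The hypotheses are preserved when both preorders are reversed, so we need
only consider $Q_s$. Join the two elements by a shortest sequence
$q_0,\dots,q_n$ in $Q$ whose consecutive terms are comparable. We may assume
that $n\geq1$. By minimality the inequalities alternate in direction. We may
thus call the indices alternately {\it low} and {\it high}, in such a way
that $q_i\preceq q_j$ whenever $i$ is low, $j$ is high and $|i-j|=1$. Put
$p_i=\pi(q_i)$.

We claim that if $i$ is low, $j$ is high and $p_i\preceq p_j$, then
$|i-j|=1$. Otherwise choose such a pair with $|i-j|\geq3$ as small as
possible. Reading the sequence backwards if necessary, we may assume that
$i<j$. If $j-i\geq5$, then $p_i,\dots,p_j$ form a crown, which is impossible.
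So $j=i+3$, and interpolation gives an element $c$ with
\[
p_i,\,p_{i+2}\preceq c\preceq p_{i+1},\,p_{i+3}.
\]
By (A), $c$ has a preimage in each of the intervals $[q_i,q_{i+1}]$,
$[q_{i+2},q_{i+1}]$ and $[q_{i+2},q_{i+3}]$. By (B), the first of these
preimages equals the second, and the second equals the third. Hence
$q_i\preceq q_{i+3}$, contrary to the minimality of $n$. This proves the
claim.

Next we show that $s\preceq p_j$ for every high $j$. This holds for the first
and the last high index, because $s\preceq p_0,p_n$. If it failed elsewhere,
there would be high indices $i<j$ with $j-i\geq4$ such that
$s\preceq p_i,p_j$, while $s\not\preceq p_k$ for all high $k$ strictly
between them. By the claim, $s,p_i,\dots,p_j$ would then form a crown.

Finally, let $i$ be low with $0<i<n$. Interpolation gives $c$ with
$s,p_i\preceq c\preceq p_{i-1},p_{i+1}$. By (A), $c$ has preimages in
$[q_i,q_{i-1}]$ and in $[q_i,q_{i+1}]$, and by (B) they coincide. Replace
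$q_i$ by this element. After doing so for every such $i$, we have a sequence
in $Q_s$ from $q_0$ to $q_n$ whose consecutive terms are comparable.
\end{proof}

\begin{lemma}\label{suff}
A chordal monoid is left and right extensible.
\end{lemma}

\begin{proof}
Let $S$ be chordal and let $\Omega$ be an $S$-set. Preorder $S$ by right
divisibility. We check that the projection $\pi:\Omega\times S\to S$, which
preserves order, is an immersion.

For (A), let $q=(\omega s,t)$ and $q'=(\omega,st)$, and let
$t\preceq c\preceq st$. Write $c=s_2t$ and $st=s_1c$. Cancellation gives
$s=s_1s_2$, so $\omega s_1$ is defined and $(\omega s_1,c)\in[q,q']$. For
(B), consider $(\alpha,c)$ and $(\alpha',c)$. If both lie below
$(\omega,t)$, then $\alpha=\omega s$ and $\alpha'=\omega s'$ with
$sc=t=s'c$. If both lie above $(\omega,t)$, then
$\alpha s=\omega=\alpha's'$ with $st=c=s't$. In either case $s=s'$, and hence
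$\alpha=\alpha'$.

Now suppose that $\omega\otimes ts=\omega'\otimes t's$. By Lemma \ref{key},
the pairs $(\omega,ts)$ and $(\omega',t's)$ are joined by a sequence of pairs
of the form $(\omega_i,t_is)$ with consecutive terms comparable. By
cancellation, $(\alpha,as)\preceq(\beta,bs)$ implies
$(\alpha,a)\preceq(\beta,b)$. The pairs $(\omega_i,t_i)$ therefore show that
$\omega\otimes t=\omega'\otimes t'$. So $S$ is right extensible, and the
other half is dual.
\end{proof}

From now on $G$ is preordered by setting $g\preceq h$ when $g^{-1}h$ lies in
the image of $S$. The next lemma holds for every positive presentation.

\begin{lemma}\label{nec}
If $M$ is $E$-unitary, then the image $P$ of $S$ in $G$ is a chordal monoid.
\end{lemma}

\begin{proof}
It suffices to show that $(G,\preceq)$ is chordal. Indeed, $P$ is
cancellative, left divisibility is the restriction of $\preceq$ to the convex
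set $P$, and inversion carries right divisibility to the reverse of the
restriction of $\preceq$ to the convex set $P^{-1}$.

Suppose that $G$ is not chordal. A failure of interpolation (with $n=2$) or a
crown (with $n\geq3$) gives a closed zigzag
\[
z_0\preceq z_1\succeq z_2\preceq\cdots\preceq z_{2n-1}\succeq z_{2n}=z_0 .
\]
For $1\leq k\leq 2n$, let $J_k$ be $[z_{k-1},z_k]$ if $k$ is odd and
$[z_k,z_{k-1}]$ if $k$ is even. No three consecutive intervals have a common
point. Such a point would be an interpolating element if $n=2$, and would
give a forbidden inequality in the crown if $n\geq3$.

Take disjoint copies $\bar J_1,\dots,\bar J_{2n}$ of the intervals, and for
$1\leq k<2n$ glue $\bar J_k$ to $\bar J_{k+1}$ along $J_k\cap J_{k+1}$. Call
the resulting set $\Omega$, and let $\rho:\Omega\to G$ be the obvious map.
Each point of $\Omega$ lies in just one copy or in just two consecutive
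copies, and $\rho$ is injective on the union of two consecutive copies. For
$s\in S$, put $\alpha s=\beta$ if $\alpha$ and $\beta$ lie in a common copy
and $\rho(\alpha)s=\rho(\beta)$. By the preceding observations, this defines
a partial injection for each $s$, and $1$ acts as the identity.

We verify that $\Omega$ is an $S$-set. If $\alpha(st)=\gamma$ with
$\alpha,\gamma\in\bar J_k$, then $\rho(\alpha)s\in J_k$ by convexity, so
$(\alpha s)t=\gamma$. Conversely, let $\alpha s=\beta$ and $\beta t=\gamma$,
with $\alpha,\beta\in\bar J_k$ and $\beta,\gamma\in\bar J_l$. We must find a
copy containing both $\alpha$ and $\gamma$, and may assume that $|k-l|=1$. We
have $\rho(\alpha)\preceq\rho(\beta)\preceq\rho(\gamma)$. If $J_k$ and $J_l$
share their upper end, then $\rho(\gamma)\in J_k$, so $\gamma\in\bar J_k$. If
they share their lower end, then $\rho(\alpha)\in J_l$, so
$\alpha\in\bar J_l$.

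Let $w_k\in X^*$ be a word leading from the lower end of $J_k$ to its upper
end. The word $w_1w_2^{-1}\cdots w_{2n-1}w_{2n}^{-1}$ equals $1$ in $G$. It
takes the copy of $z_0$ in $\bar J_1$ to the copy of $z_0$ in $\bar J_{2n}$,
and these are different points because $2n\geq4$. So this word is not an
idempotent of $M$, a contradiction.
\end{proof}

\begin{lemma}\label{embed}
Under the hypothesis of Theorem \ref{main}, if $M$ is $E$-unitary then the
natural map from $S$ to $G$ is injective.
\end{lemma}

\begin{proof}
If $S$ is right cancellative, then right multiplication makes $S$ an $S$-set.
If $a,a'\in S$ are equal in $G$, then $a^{-1}a'$ is an idempotent of $M$
taking the point $a$ to the point $a'$, so $a=a'$. The left cancellative case
is dual.

Suppose that $(X,R)$ is bounded. It is enough to show that $S$ is right
cancellative. Let $\ell(s)$ be the greatest length of a word representing
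$s$, so that $\ell(st)\geq\ell(s)+\ell(t)$, and $\ell(s)=0$ only for $s=1$.
If right cancellation fails, choose $z=ab=a'b$ with $a\neq a'$ and $\ell(z)$
least. Let $\Omega=\{c\in S:\ell(c)<\ell(z)\}$, and let $s$ send $c$ to $cs$
whenever $cs\in\Omega$. These partial maps are injective by the choice of
$z$. They make $\Omega$ an $S$-set, since $\Omega$ contains all left divisors
of its elements. As $b\neq1$, the points $1,a,a'$ belong to $\Omega$. Again
$a^{-1}a'$ is an idempotent of $M$ taking $a$ to $a'$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} If (i) holds, then $S$ embeds in
$G$ by Lemma \ref{embed}, and so $S$ is chordal by Lemma \ref{nec}. Lemmas
\ref{suff} and \ref{extend} show that (ii) implies (iii). Assume (iii), and
let $w$ be a word equal to $1$ in $G$. If $\alpha w=\beta$ in an $S$-set,
then the same equation holds in a $G$-set containing it, so $\alpha=\beta$.
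By Proposition \ref{WP}, $w$ is an idempotent of $M$. Thus (iii) implies (i).
\hfill $\Box$

\bigskip

Condition (iii) yields an explicit description of $M$, which for
$R=\emptyset$ is Munn's description of the free inverse monoid \cite{MU}. For
a word $w$ over $X\cup X^{-1}$, let $H(w)\subseteq G$ be the union of the
intervals $[g,h]$, where $g$ and $h$ range over the values in $G$ of the
prefixes of $w$. It is the smallest convex set containing these values.

\begin{Cor}\label{hull}
Let $S$ be chordal. Then $w\leq w'$ in $M$ if and only if $w=w'$ in $G$ and
$H(w')\subseteq H(w)$. In particular, each positive word is the greatest
element of $M$ having its image in $G$.
\end{Cor}

\begin{proof}
Since $H(w)$ is convex, restricting right multiplication makes it an $S$-set,
in which $w$ is defined at the point $1$. If $w\leq w'$, then $w'$ is defined
at $1$ and has the same value there. So $w=w'$ in $G$, and all prefixes of
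$w'$ have their values in $H(w)$. This gives $H(w')\subseteq H(w)$.

For the converse, let $\alpha w=\beta$ in an $S$-set $\Omega$, and regard
$\Omega$ as a restriction of a $G$-set. Put
$D=\{g\in G:\alpha g\in\Omega\}$. If $g,gst\in D$ with $s,t\in S$, then
$(\alpha g)(st)$ is defined in $\Omega$, and hence so is $(\alpha g)s$. Thus
$D$ is convex. It contains the values of the prefixes of $w$, so it contains
$H(w)$ and $H(w')$. Therefore $\alpha w'$ is defined in $\Omega$, and it
equals $\beta$ because $w=w'$ in $G$. Hence $w\leq w'$.

Finally, if $w'$ is positive and $w=w'$ in $G$, then
$H(w')=[1,w']\subseteq H(w)$.
\end{proof}

\begin{remark}
The inclusion $H(w')\subseteq H(w)$ amounts to finitely many questions of
membership in $S$. So if $X$ is finite and $S$ is chordal, the word problem
for $M$ reduces to the word problem for $G$ together with the membership
problem for $S$ in $G$.
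\end{remark}

We turn to the construction of chordal monoids. Let $T$ be a monoid, $Y$ a
set, and $F=T*Y^*$ the free product. Each $w\in F$ is uniquely of the form
$t_0y_1t_1\cdots y_nt_n$ with $n\geq0$, $t_i\in T$ and $y_i\in Y$. We say
that $w$ {\it ends with a letter} if $n\geq1$ and $t_n=1$, and define
{\it begins with a letter} dually. A set of relations between such elements
has a right or left graph on the vertex set $Y$, defined as before.

\begin{theorem}\label{relative}
Let $T$ be a chordal monoid, for example any group. Let $S$ be the quotient
of $T*Y^*$ by a set of relations whose sides all begin and end with letters,
and whose left and right graphs are forests. Then $S$ is chordal.
Consequently every positive presentation of $S$ defines an $E$-unitary
inverse monoid.
\end{theorem}

For trivial $T$ this gives the theorem of \cite{IMR}, which is not used in
the proof. Related extensions of Adian's embedding theorem were obtained by
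Stallings \cite{SA}. The induction in the next lemma is modelled on Adian's
proof of cancellativity \cite{AD}.

\begin{lemma}\label{forest}
Let $T$ be chordal, and let $S$ be the quotient of $F=T*Y^*$ by a set of
relations whose sides all end with letters and whose right graph is a forest.
Then $S$ is right extensible and right cancellative.
\end{lemma}

\begin{proof}
Let $\Omega$ be an $S$-set; then $F$ and $T$ also act on it. Consider two
kinds of reversible moves on $\Omega\times F$. A {\it shift} exchanges
$(\omega,gh)$ and $(\omega g,h)$, provided $\omega g$ is defined. A
{\it replacement} exchanges $(\omega,aub)$ and $(\omega,avb)$, where $u=v$ is
one of the relations. Two pairs represent the same element of
$\Omega\otimes S$ exactly when a chain of moves joins them. The {\it cost} of
a chain is its number of replacements. Right extensibility follows from the
following assertion.

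\smallskip
$(*)$ {\it If $(\omega,wf)$ and $(\omega',w'f)$ are joined by a chain of cost
at most $d$, where $w,w',f\in F$, then so are $(\omega,w)$ and
$(\omega',w')$.}
\smallskip

Write each $w\in F$ as $w^\circ\tau(w)$, where $\tau(w)\in T$ and $w^\circ$
either is $1$ or ends with a letter. Call $(\omega,w)$ {\it inner} if
$\omega w^\circ$ is defined, and in that case put
\[
\theta(\omega,w)=\omega w^\circ\otimes\tau(w)\in\Omega\otimes T .
\]
Moves take inner pairs to inner pairs and preserve $\theta$. For a
replacement this holds because $(aub)^\circ=aub^\circ$ and
$\tau(aub)=\tau(b)$, and similarly for $v$. For a shift with $h\notin T$ it
holds because $(gh)^\circ=gh^\circ$ and $\tau(gh)=\tau(h)$. For a shift with
$h\in T$ both pairs are inner, and
$\omega g^\circ\otimes\tau(g)h=\omega g\otimes h$. Conversely, inner pairs
with the same value of $\theta$ are joined by shifts alone, since
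$(\omega,w)$ shifts to $(\omega w^\circ,\tau(w))$.

We prove $(*)$ by induction on $d$. For a given $d$ it is enough to treat
$f\in T\cup Y$, since the factors of a general $f$ can be removed one at a
time. There are three cases.

\textit{Case 1: The pairs in the chain are inner.} If $f\in T$, then
$(\omega,w)$ and $(\omega',w')$ are inner and
$\theta(\omega,w)f=\theta(\omega',w')f$. Lemma \ref{suff}, applied to $T$,
gives $\theta(\omega,w)=\theta(\omega',w')$. If $f\in Y$, then
$\omega wf\otimes1=\omega'w'f\otimes1$, so $\omega wf=\omega'w'f$ by
\eqref{full}, and hence $\omega w=\omega'w'$. Either way, $(\omega,w)$ and
$(\omega',w')$ are joined by shifts.

\textit{Case 2: No pair in the chain is inner, and $f\in T$.} No second
coordinate lies in $T$, so $\tau$ is constant along the chain. Thus
$\tau(w)f=\tau(w')f$, whence $\tau(w)=\tau(w')$. Changing each pair
$(\alpha,h)$ into $(\alpha,h^\circ\tau(w))$ gives the required chain, at the
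same cost.

\textit{Case 3: No pair in the chain is inner, and $f\in Y$.} Again $\tau$ is
constant, so every second coordinate ends with a letter. Call a replacement
{\it final} if $b=1$. Any other move of the chain preserves the last letter,
and remains a move when that letter is deleted. So we are done if there are
no final replacements. Otherwise the final replacements trace a closed walk
of positive length in the right graph. As this graph is a forest, the walk
crosses some edge and immediately crosses back. Thus the chain has a portion
\[
(\alpha,au),\ (\alpha,av),\ \dots,\ (\beta,a'v),\ (\beta,a'u),
\]
where $u=v$ or $v=u$ is a relation. The part from $(\alpha,av)$ to
$(\beta,a'v)$ has some cost $d'\leq d-2$. By induction, a chain of cost at
most $d'$ joins $(\alpha,a)$ to $(\beta,a')$. Multiply its second coordinates
on the right by $u$, and substitute it for the displayed portion. The whole
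chain now has cost at most $d-2$, and the induction hypothesis applies. This
proves $(*)$.

For cancellativity, take $\Omega=T$, with $T$ acting by right multiplication
and each letter of $Y$ acting as the empty map. This is an $S$-set, and
$t\otimes s\mapsto ts$ is a well-defined map from $\Omega\otimes S$ to $S$.
If $sr=s'r$ in $S$, then $1\otimes s=1\otimes s'$ by right extensibility, so
$s=s'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{relative}.} By Lemma \ref{forest} and its
dual, $S$ is cancellative and is left and right extensible. By Lemma
\ref{extend}, condition (iii) of Theorem \ref{main} holds, and therefore so
do (i) and (ii). \hfill $\Box$

\bigskip

Our next result shows that in several natural classes of presentations,
Adian's condition cannot be weakened at all.

\begin{theorem}\label{converse}
Let $(X,R)$ be a semigroup presentation satisfying one of the following.
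\begin{enumerate}
\item[(a)] It is bounded and irredundant.
\item[(b)] Its left graph or its right graph is a forest.
\item[(c)] $R=\{(u,v)\}$, where $u\neq v$ and neither word is obtained from
the other by deleting a factor.
\end{enumerate}
Then $M$ is $E$-unitary if and only if $(X,R)$ is Adian.
\end{theorem}

\begin{proof}
Sufficiency is contained in Theorem \ref{relative}. Assume that $M$ is
$E$-unitary.

\textit{Case (a).} By Theorem \ref{main}, $S$ is chordal. By duality it is
enough to rule out a cycle in the right graph. Let $\preceq$ denote right
divisibility in $S$, and let $\ell$ be as in Lemma \ref{embed}. Proper
divisors have smaller $\ell$, so $\preceq$ is a partial order. The
{\it value} of an edge $(u,v)$ is the element of $S$ represented by $u$ and
$v$. Given a cycle, choose an edge $e=(u,v)$ on it whose value $g$ is maximal
among the values of its edges. Let $Q$ consist of all elements other than $1$
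and $g$ that lie below the value of some edge of the cycle. By the maximality
of $g$, the set $Q$ is convex, so its inclusion in $S$ is an immersion.

Write $w\approx w'$ if $w=w'$ is a consequence of the relations other than
$e$. Two words representing an element $c$ with $\ell(c)<\ell(g)$ are
$\approx$-equivalent, since no word for $c$ contains $u$ or $v$. For
$1\prec t\prec g$, write $g=\bar t\,t$. The element $\bar t$ is unique, and
$\ell(t),\ell(\bar t)<\ell(g)$. Hence the words for $g$ that have a suffix
representing $t$ all lie in one $\approx$-class $\kappa(t)$. If
$1\prec t\preceq t'\prec g$, then some word for $g$ has suffixes representing
both $t$ and $t'$, so $\kappa(t)=\kappa(t')$.

We claim that two words for $g$ are $\approx$-equivalent if their last
letters $x,x'$ are the same, or represent elements in the same component of
$Q$. In the second situation, Lemma \ref{key} places $x$ and $x'$ in one
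component of $\{t\in Q:t\preceq g\}$, so $\kappa(x)=\kappa(x')$. In the
first, either both words lie in $\kappa(x)$, or $x$ represents $g$ and both
words are the single letter $x$. This proves the claim.

Travel round the cycle from the last letter of $u$ to that of $v$, avoiding
$e$. Let $(u_1,v_1),\dots,(u_m,v_m)$ be the edges of value $g$ that are
crossed, each written in the direction of travel, and put $v_0=u$ and
$u_{m+1}=v$. If an edge of the cycle has value $h\neq g$, then $h$ and both
ends of the edge lie in $Q$, and both ends lie below $h$. So the claim gives
$v_j\approx u_{j+1}$ for $0\leq j\leq m$. Also $u_j\approx v_j$ for
$1\leq j\leq m$. Hence $u\approx v$, contrary to irredundancy.

\textit{Cases (b) and (c).} Let $K$ be the Cayley complex of the group
presentation. Its vertex set is $G$, and it has an edge from $g$ to $gx$ for
each $g\in G$ and $x\in X$. For each $g\in G$ and $(u,v)\in R$ it has a
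$2$-cell whose two sides are the paths labeled $u$ and $v$ from the initial
vertex $g$ to the terminal vertex $gu$. Let $\partial$ be the boundary map on
integral $2$-chains. We first establish:

\smallskip
$(\dagger)$ {\it No word of $X^+$ equals $1$ in $G$, and $\partial$ is
injective.}
\smallskip

In case (b) we may assume, by duality, that the right graph is a forest. By
Lemma \ref{forest} with $T$ trivial, and Lemma \ref{embed}, $S$ embeds in
$G$. This gives the first assertion. It follows that $\preceq$ is a partial
order on $G$ that increases strictly along edges. Given a non-zero $2$-chain
$c$, choose $g$ maximal among the terminal vertices of its cells. An edge
ending at $g$ can occur on a cell of $c$ only as the last edge of a side of a
cell with terminal vertex $g$. The cells with terminal vertex $g$ correspond
to the edges of the right graph, and the edges ending at $g$ correspond to
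its vertices. A non-zero $1$-chain in a forest has non-zero boundary, so
$\partial c\neq0$.

In case (c), remove the longest common prefix of $u$ and $v$, and then the
longest common suffix of what remains. This gives $u=pu'q$ and $v=pv'q$. By
hypothesis $u'$ and $v'$ are non-empty, so the single relation $u'=v'$ is an
Adian presentation of $G$. Its inverse monoid is $E$-unitary, so it satisfies
$(\dagger)$ by the previous paragraph. The cell for $(u,v)$ at $g$ has the
same boundary chain as the cell for $(u',v')$ at $gp$. Hence $(\dagger)$
holds for $(X,R)$ too.

Now let $C=\{g\in G:1\prec g\}$, a convex set. Let $L$ be the subcomplex
consisting of the cells of $K$ whose vertices all lie in $C$. We claim that
each component of $L$ is simply connected; compare the Sch\"utzenberger
complexes of Steinberg \cite{SB}. For $g\in C$ and $(u,v)\in R$, convexity
shows that $u$ labels a path in $L$ from $g$ exactly when $v$ does, and then
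the $2$-cell between these paths lies in $L$. Following edges therefore makes
the vertex set of the universal cover of the component an $S$-set. The label
of a closed path in $L$ equals $1$ in $G$, so it is an idempotent of $M$.
Hence the lifts of the path are closed, and the claim follows.

Suppose that the left graph has a cycle. Take the cells with initial vertex
$1$ that correspond to its edges. With suitable signs, they form a non-zero
chain $c$ whose boundary involves no edge starting at $1$. Then $\partial c$
is a $1$-cycle of $L$, so $\partial c=\partial c'$ for some $2$-chain $c'$ of
$L$. No cell of $c$ lies in $L$, so this contradicts $(\dagger)$. A cycle in
the right graph is excluded in the same way, using the set
$\{g\in G:g\prec1\}$ and cells with terminal vertex $1$.
\end{proof}

\begin{Cor}
It is decidable whether a finite semigroup presentation with
length-preserving relations defines an $E$-unitary inverse semigroup.
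\end{Cor}

\begin{proof}
Redundancy of a length-preserving relation can be tested by a finite search.
Delete redundant relations one at a time, which changes neither $S$ nor $M$,
and apply Theorem \ref{converse}(a).
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{main} and the condition on $u,v$ in Theorem
\ref{converse}(c) cannot simply be omitted. The relation $a^2=a$ defines an
$E$-unitary inverse monoid, although the corresponding monoid is not
cancellative.
\end{remark}

We end with examples showing that Theorem \ref{main} reaches beyond Adian
inverse semigroups even for finite semigroup presentations. They also show
that boundedness is needed in Theorem \ref{converse}(a). The groups that
occur are among the orderable groups of Tararin; see \cite{KM}.

\begin{Prop}\label{example}
For $n\geq3$, let $X=\{x_1,\dots,x_n\}$ and let $R$ consist of the relations
\[
x_{i+1}x_ix_{i+1}=x_i\quad(1\leq i<n),\qquad x_ix_j=x_jx_i\quad(j\geq i+2),
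\]
so that the left and right graphs are complete. Then $S$ is chordal and $M$
is $E$-unitary, but neither $G$ nor $M$ has an Adian presentation.
\end{Prop}

\begin{proof}
Let $G_i$ be the group defined by $x_i,\dots,x_n$ and the relations among
them. Then $G_n$ is infinite cyclic and
$G_i=G_{i+1}\rtimes\langle x_i\rangle$, where $x_i$ has infinite order,
inverts $x_{i+1}$ and fixes the later generators. Hence the number of
occurrences of $x_i$ in a positive word over $x_i,\dots,x_n$ depends only on
its value in $G$. In particular, no word of $X^+$ equals $1$ in $G$. Also,
$x_1^2,\dots,x_n^2$ generate a free abelian group of rank $n$. On the other
hand, $(\dagger)$ shows that the Cayley complex of an Adian presentation is
acyclic, so that its group has cohomological dimension at most $2$. Therefore
$G$ has no Adian presentation, and hence neither has $M$.

Let $S_i$ be the submonoid of $S$ generated by $x_i,\dots,x_n$. We show by
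downward induction that any two elements of $S_i$ are comparable under left
divisibility in $S_i$. This is clear for $i=n$. For $i<n$ put $a=x_i$,
$b=x_{i+1}$ and $N=S_{i+1}$. The {\it degree} of an element of $N$ is the
number of occurrences of $b$ in a word for it over $x_{i+1},\dots,x_n$.
Elements of degree $0$ commute with $a$, and $a=b^jab^j$ for all $j\geq0$. We
claim that for every $m\in N$,
\begin{equation}\label{comp}
a\in mS_i,\qquad\text{and}\qquad ma\in aN\ \text{ or }\ a\in maN .
\end{equation}
Let $m$ have degree $j$. Comparing $m$ with $b^{j+1}$ in $N$ gives
$b^{j+1}\in mN$, whence $a\in mS_i$. Comparing $m$ with $b^j$ gives $b^j=me$
or $m=b^je$, where $e\in N$ has degree $0$. In the first case $a=maeb^j$. In
the second, $ma=(b^ja)e$ and $a=(b^ja)b^j$, and $e$ is comparable with $b^j$
in $N$. This proves \eqref{comp}.

We now compare two words over $x_i,\dots,x_n$ by induction on their total
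number of occurrences of $a$. Their longest prefixes not containing $a$ are
comparable in $N$, so we may write the two elements as $kw$ and $kmw'$, where
$k,m\in N$ and each of $w,w'$ is empty or begins with $a$. If $w$ is empty,
the first element divides the second. If only $w'$ is empty, the second
divides the first, by \eqref{comp}. Otherwise let $w=aw_1$ and $w'=aw_1'$. By
\eqref{comp} there is $l\in N$ such that the two elements are $(ka)w_1$ and
$(ka)lw_1'$, or else $(kma)lw_1$ and $(kma)w_1'$. The factors after the
parentheses contain fewer occurrences of $a$, so they are comparable, and
hence so are the two elements.

Thus any two elements of $S$ have the form $s$ and $sm$. If they are equal in
$G$, then $m=1$ in $G$, so $m=1$ in $S$. Hence $S$ embeds in $G$ and is
cancellative. The relations are invariant under reversal of words, so any two
elements are also comparable under right divisibility. Therefore $S$ is
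chordal, and $M$ is $E$-unitary by Theorem \ref{main}.
\end{proof}

Taking these monoids as $T$ in Theorem \ref{relative} gives further finitely
presented examples, in which the principal ideals need not form chains.

\end{document}
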